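\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbf A}
\newcommand{\Hig}{\operatorname{Higgs}_{r,c_1,c_2}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}

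\begin{document}
\title{Irreducible Components of Moduli of Higgs Sheaves on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the moduli space of rank $r$ Higgs sheaves on a surface, valued in a very ample line bundle, depends on $c_2$. For small $c_2$ we identify it with the product of a Picard scheme and a relative Hilbert scheme of points, in a range which is optimal when the numerical Picard group is generated by a curve. We then give explicit values of $c_2$ from which on it is reducible, without any Noether--Lefschetz hypothesis. For $r\ge3$ we show that it has at least $\exp(\gamma c_2^{1/3})$ irreducible components when $c_2$ is large. These results assume the divisibility condition on $c_1$ used by Su and Wang. For arbitrary $c_1$ we prove a sharp Bogomolov inequality and a polynomial lower bound for the number of components.
\end{abstract}
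\maketitle

\section{Introduction}

Moduli spaces of Higgs sheaves on a projective surface underlie the Vafa--Witten invariants of Tanaka--Thomas \cite{TT20} and the local Donaldson--Thomas invariants of Gholampour--Sheshmani--Yau \cite{GSY20}. Without a Higgs field, the moduli space of semistable sheaves with fixed determinant is irreducible for large $c_2$, by Gieseker--Li \cite{GL96} and O'Grady \cite{OG96}. Su--Wang \cite{SW24} found that a Higgs field reverses this behaviour. In this paper we ask when new components appear and how many there are.

Let $X$ be a smooth connected complex projective surface, $L$ a very ample line bundle on $X$, and $r\ge 2$. We put $\ell=L^2$. Degrees and stability are taken with respect to $L$.

\begin{definition}
A Higgs sheaf is a torsion-free sheaf $E$ on $X$ together with a map $\theta:E\to E\otimes L$. Let $c_1\in H^2(X,\mathbb Q)$ be the class of a line bundle. We write $\Hig$ for the coarse moduli space of Gieseker semistable Higgs sheaves of rank $r$ with Chern classes $c_1,c_2$, see \cite{Yo91}.
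\end{definition}

Let $\pi:\Tot(L)\to X$ be the projection and $y$ the tautological section of $\pi^*L$. A point $s$ of the Hitchin base $\A=\bigoplus_{i=1}^rH^0(X,L^i)$ defines the spectral surface $X_s=\{y^r+s_1y^{r-1}+\dots+s_r=0\}$, and these form a family $\mathcal Y\to\A$. We identify a Higgs sheaf with the corresponding sheaf on its spectral surface.

\begin{definition}
Following \cite{SW24}, we put $c_2^{\rm g.bun}=\frac{r-1}{2r}c_1^2-\frac{r(r^2-1)}{24}\ell$, and we measure $c_2$ by
\[
n=c_2-c_2^{\rm g.bun}.
\]
We say that $c_1$ satisfies the \emph{divisibility condition} if
\begin{equation}\label{eq:div}
c_1+\tbinom r2c_1(L)=r\delta\quad\text{for the class $\delta$ of some line bundle.}
\end{equation}
\end{definition}

The main theorem of Su--Wang on the moduli space \cite[Theorem 1.7]{SW24} assumes \eqref{eq:div}, in which case $n$ is an integer. It says that $\Hig$ is empty for $n<0$, and that all Harder--Narasimhan factors have rank one for $n=0$. It also says that $\Hig$ is reducible for $n\gg0$, provided that $\Pic(X)\cong\Pic(X_s)$ for very general $s$. The proof distinguishes two components and gives no explicit bound on $n$.

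We need some more notation. Let $e$ be the smallest positive degree of a line bundle on $X$, and put
\[
d=\ell/e\in\mathbb Z_{>0},\qquad \kappa=e/d,\qquad n_0=\big((r-1)d-1\big)\kappa .
\]
Our bounds will be optimal under the following condition:
\begin{equation}\tag{$*$}
\text{$\operatorname{Num}(X)$ is generated by the class of an effective divisor $C$.}
\end{equation}
In this case $L\equiv dC$ and $\kappa=C^2$. Under \eqref{eq:div} and for $n\geq 0$, the spectral construction gives a morphism
\[
\Phi_n:\Pic^\delta_X\times\Hilb^n(\mathcal Y/\A)\to\Hig,\qquad (N,\,Z\subset X_s)\mapsto N\otimes\pi_*I_{Z/X_s},
\]
where $\Pic_X^\delta$ parametrizes line bundles with rational class $\delta$. Our main theorem is the following.

\begin{theorem}[see Theorems \ref{thm:structure}, \ref{thm:reducible}, \ref{thm:exp}]\label{thm:main}
Assume \eqref{eq:div}.
\begin{enumerate}
\item For $n=0$ we have $\Hig\cong\Pic_X^\delta\times\A$ as schemes. For $0\le n<n_0$, the morphism $\Phi_n$ is a homeomorphism.
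\item $\Hig$ is reducible in each of the following cases:
\begin{enumerate}
\item $n\ge\max(r-2,1)\,L^2$;
\item $(*)$ holds, $(r,d)\ne(2,1)$ and $n\ge n_0$;
\item $r\ge4$ and $n\ge800$.
\end{enumerate}
In cases (a) and (b), $\Phi_n$ is not surjective.
\item Let $r\ge3$. There is $\gamma>0$, depending only on $r$, such that for $n\gg0$ the space $\Hig$ has at least $\exp(\gamma n^{1/3})$ irreducible components.
\end{enumerate}
\end{theorem}

On the components constructed in (3), the trace-free part of the Higgs field is nilpotent. Our second theorem does not need the divisibility condition.

\begin{theorem}[see Theorems \ref{thm:bog}, \ref{thm:poly}]\label{thm:second}
Let $c_1$ be arbitrary, and let $\tau\in\{0,\dots,r-1\}$ be the residue of $\big(c_1\cdot L+\binom r2\ell\big)/e$ modulo $r$.
\begin{enumerate}
\item If $\Hig\ne\emptyset$, then $n\ge\frac{\tau(r-\tau)(rd-1)}{2r}\kappa$. Under $(*)$ the converse holds.
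\item There is $\gamma>0$ such that for $c_2\gg0$ the space $\Hig$ has at least $\gamma\, c_2^{(r-1)(r+2)/2}$ irreducible components.
\end{enumerate}
\end{theorem}

\begin{remark}
For $(\PP^2,\OO(1))$ and $3\le r\le14$, assuming \eqref{eq:div}, the moduli space is irreducible exactly when $0\le n\le r-3$. We do not determine the first reducible value of $n$ in general. By Corollary \ref{cor:A3}, that problem contains the question of when $\Hilb^n(\mathbb A^3)$ is irreducible. The answer is yes for $n\le11$ \cite{DJNT17} and no for $n\ge78$ \cite{Ia84}; see \cite{Si26} for a recent account of the gap. We also do not know the true growth rate of the number of components, or whether it is polynomial for $r=2$.
\end{remark}

We next describe the earlier work closest to ours. Section \ref{sec:HN} starts from the estimate for Harder--Narasimhan filtrations in \cite[\S4]{SW24}, whose slope inequality goes back to Nitsure \cite{Ni91}. What we add is the integrality of the vertices of the polygon. For $(\PP^2,\OO(1))$, Higgs sheaves are two-dimensional sheaves on $\PP^3$, and sharp bounds on the Chern characters of these are given by Schmidt \cite{Sc21}. Rank two Higgs bundles on $\PP^2$ are studied by Cornea \cite{Co26}. Theorem \ref{thm:main}(1) resembles a result of Feyzbakhsh--Thomas \cite{FT23} on sheaves supported on very positive divisors in projective threefolds satisfying a Bogomolov--Gieseker conjecture. For vector bundles on $\PP^3$, Ein \cite{Ein88} showed that the number of components is unbounded.

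Lemma \ref{lem:ideals} is a weighted form of the dimension count of Iarrobino \cite{Ia72}. Related counts were used by Graffeo--Lella \cite{GrL26} for Hilbert schemes of surfaces with a point of multiplicity at least five. Our indivisible germs are analogues of the elementary components of Hilbert schemes, see \cite{Je19}. To produce many of them we use a descent, in which the boundary estimate familiar from \cite{OG96} lowers the local second Chern class by one at each step.

The paper is arranged as follows. Section \ref{sec:HN} treats non-emptiness, and Section \ref{sec:hilb} proves the first two parts of Theorem \ref{thm:main}. Section \ref{sec:nilp} proves its third part, and Section \ref{sec:split} counts components for arbitrary $c_1$.

\section{Harder--Narasimhan Polygons and Non-emptiness}\label{sec:HN}

In this section, we bound $n$ in terms of the Harder--Narasimhan polygon. For a sheaf $E$ of rank $r$ the number $n$ is
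\[
n(E)=\frac{c_1(E)^2}{2r}-\ch_2(E)+\frac{r(r^2-1)}{24}\ell .
\]
It does not change when $E$ is tensored with a line bundle. For $x,w\in\mathbb R^r$ and $b>0$ put
\begin{gather*}
\var(x)=\frac1r\sum_{i<j}(x_i-x_j)^2=\sum x_i^2-\frac1r\Big(\sum x_i\Big)^2,\qquad \rho^b=(0,-b,\dots,-(r-1)b),\\
Q_b(w)=\tfrac12\big(\var(\rho^b)-\var(\rho^b+w)\big).
\end{gather*}
Let $w^{(\tau)}=(0,\dots,0,1,\dots,1)$, with $\tau$ entries equal to $1$, and let $w^*=(-1,0,\dots,0,1)$. Direct computation gives
\begin{equation}\label{eq:Q}
\var(\rho^b)=\frac{r(r^2-1)b^2}{12},\qquad Q_b(w^{(\tau)})=\frac{\tau(r-\tau)(rb-1)}{2r},\qquad Q_b(w^*)=(r-1)b-1 .
\end{equation}

Let $(E,\theta)$ be a slope semistable Higgs sheaf of rank $r$. Let $e\lambda_1\ge\dots\ge e\lambda_r$ be the Harder--Narasimhan slopes of $E$, each repeated according to its rank, and put $w=\lambda-\rho^d$. After tensoring with a line bundle, we may and do assume that $\sum w_i=\tau$. The first lemma is essentially contained in \cite[\S4]{SW24}.

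\begin{lemma}\label{lem:HN}
We have $0\le w_{i+1}-w_i\le d$ and $n(E)\ge\kappa\,Q_d(w)$.
\end{lemma}
\begin{proof}
If two consecutive slopes differed by more than $\ell=de$, the corresponding step of the filtration would be $\theta$-invariant and destabilizing. So $0\le\lambda_i-\lambda_{i+1}\le d$, which is the first claim. Let the graded pieces have ranks $r_a$ and first Chern classes $r_a\xi_a$, and put $\xi=c_1(E)/r$. The Bogomolov inequality for these pieces and the Hodge index theorem give
\[
\frac{c_1(E)^2}{2r}-\ch_2(E)\ge-\frac12\sum r_a(\xi_a-\xi)^2\ge-\frac{1}{2\ell}\sum r_a\big((\xi_a-\xi)\cdot L\big)^2=-\frac\kappa2\var(\lambda).
\]
Now add $\frac{r(r^2-1)}{24}\ell=\frac\kappa2\var(\rho^d)$.
\end{proof}

\begin{lemma}\label{lem:lattice}
We have $Q_d(w)\ge Q_d(w^{(\tau)})$. If $\tau=0$ and $w\ne0$, then $Q_d(w)>0$ and $Q_d(w)\ge(r-1)d-1$.
\end{lemma}
\begin{proof}
Write $W_k=w_1+\dots+w_k$. This is a convex function of $k$. Suppose that $w'$ has sum $\tau$, that $W'_k\ge W_k$ for all $k$, and that $\lambda'=\rho^d+w'$ is non-increasing. Summation by parts gives
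\begin{equation}\label{eq:abel}
2Q_d(w)-2Q_d(w')=\sum_{k=1}^{r-1}(W'_k-W_k)(\lambda'_k-\lambda'_{k+1}+\lambda_k-\lambda_{k+1})\ge0 .
\end{equation}

Call the set of indices belonging to one graded piece a \emph{block}. On a block of size $m$ the $w_i$ form an arithmetic progression with difference $d$ and integral sum. If this sum is positive, the last term is at least $\frac1m+\frac{m-1}2\ge1$. Likewise, if it is negative, the first term is at most $-1$.

Take $w'=w^{(\tau)}$, so that $W'_k=\max(0,k-r+\tau)$. Let $k<r$ be the end of a block, and suppose that $W_k>W_k'$. As both are integers, $W_k\ge W'_k+1$. Then $W_k>0$, so some block ending at or before $k$ has positive sum, and $w_k\ge1$. On the other hand $w_{k+1}+\dots+w_r\le r-k-1$. This is impossible since $w$ is non-decreasing. So $W_k\le W_k'$ at the ends of all blocks.

Now let $a<k<b$, where $\{a+1,\dots,b\}$ is a block. The value $W_k$ lies exactly $\frac d2(k-a)(b-k)$ below the linear interpolation of $W_a$ and $W_b$. The slopes of $W'$ lie in $[0,1]$, so $W'_k$ lies at most $\frac{(k-a)(b-k)}{b-a}$ below the linear interpolation of $W'_a$ and $W'_b$. Since $b-a\ge2$, we get $W_k\le W'_k$, and \eqref{eq:abel} proves the first claim.

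Let $\tau=0$ and $w\ne0$. We have $0\le\lambda_i-\lambda_j\le(j-i)d$ for $i<j$, and the upper bound is strict for some pair. Hence $Q_d(w)>0$. This settles the case $(r,d)=(2,1)$, which we now exclude. If there are several blocks, the first has negative sum and the last has positive sum. If there is only one, then $w_r=-w_1=(r-1)d/2$. In both cases $w_1\le-1$ and $w_r\ge1$. By convexity $W_k\le-1$ for $0<k<r$. As $\rho^d+w^*$ is non-increasing, we can apply \eqref{eq:abel} with $w'=w^*$.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $C$ be an effective divisor with $L\equiv bC$ for an integer $b\ge1$. Let $N$ be a line bundle, and let $w\in\mathbb Z^r$ satisfy $0\le w_{i+1}-w_i\le b$. There is a slope stable Higgs bundle with the same rational Chern classes as
\[
E=\bigoplus_{i=1}^rE_i,\qquad E_i=N\otimes L^{1-i}(w_iC).
\]
Moreover $n(E)=C^2\,Q_b(w)$.
\end{lemma}
\begin{proof}
The value of $n(E)$ is a direct computation. The canonical section of $(w_{i+1}-w_i)C$ gives a nonzero map $E_i\to E_{i+1}\otimes L$. For the resulting Higgs field, the saturated invariant subsheaves are the sums $E_i\oplus\dots\oplus E_r$. The degrees of the $E_i$ are non-increasing, so $E$ is slope stable unless they are all equal.

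If they are all equal, the $E_i$ are numerically equivalent. In this case take $E_1\otimes\C^r$ with $\theta=h_1B_1+h_2B_2$, where $h_1,h_2\in H^0(L)$ are independent and $B_1,B_2$ generate the algebra of $r\times r$ matrices. A saturated subsheaf of maximal slope comes from a subspace of $\C^r$, and no proper nonzero subspace is invariant.
\end{proof}

Given a slope stable Higgs sheaf, viewed on $\Tot(L)$, we can take the kernel of a surjection onto the structure sheaf of a point. We call this an \emph{elementary modification}. It preserves slope stability, $c_1$ and the double dual, and it raises $c_2$ by one.

\begin{theorem}\label{thm:bog}
If $\Hig\ne\emptyset$, then $n\ge\frac{\tau(r-\tau)(rd-1)}{2r}\kappa$. If $(*)$ holds, every integer $c_2$ satisfying this inequality is realized by a slope stable Higgs sheaf with first Chern class $c_1$.
\end{theorem}
\begin{proof}
The inequality follows from Lemmas \ref{lem:HN} and \ref{lem:lattice} and \eqref{eq:Q}. Under $(*)$ we have $c_1+\binom r2L\equiv rN+\tau C$ for some line bundle $N$. Lemma \ref{lem:exist} with $w=w^{(\tau)}$ realizes equality. Elementary modifications give all larger values of $c_2$.
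\end{proof}

\section{Relative Hilbert Schemes and Effective Reducibility}\label{sec:hilb}

In this section, we assume \eqref{eq:div} and $n\ge0$. Then $\tau=0$.

\subsection{The Morphism $\Phi_n$}

\begin{proposition}\label{prop:Phi}
The morphism $\Phi_n$ is well defined, proper and injective. Its image contains an irreducible component of $\Hig$, and it contains every point represented by a Higgs sheaf with $w=0$.
\end{proposition}
\begin{proof}
We have $\pi_*\OO_{X_s}=\bigoplus_{i<r}L^{-i}$, and $n=0$ for this bundle. A torsion-free Higgs quotient of rank $k<r$ is generically spanned by $1,y,\dots,y^{k-1}$. So it contains $\bigoplus_{i<k}L^{-i}$ and has slope at least $-\frac{k-1}2\ell>-\frac{r-1}2\ell$. Hence $E=N\otimes\pi_*I_{Z/X_s}$ is slope stable for every $s$. These sheaves form a flat family with the required Chern classes, and this defines $\Phi_n$. The source is proper over $\A$ and the target is separated, so $\Phi_n$ is proper. We recover $s$ as the characteristic polynomial, $N$ as the maximal destabilizing subsheaf of $E^{\vee\vee}$, and $I_{Z/X_s}$ as the annihilator of $E^{\vee\vee}/E$. So $\Phi_n$ is injective.

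Let $x=\Phi_n(N,Z\subset X_s)$ with $s$ general, so that $X_s$ is smooth and connected. Over a small connected analytic neighbourhood of $x$ there is a universal family. Its members are rank one torsion-free sheaves $M\otimes I_{Z'}$ on smooth surfaces $X_{s'}$, and their determinants $M$ form a family of line bundles. So $M\otimes\pi^*N^{-1}$ has zero class in $H^2(X_{s'},\mathbb Z)$. By Kodaira vanishing $H^1(\OO_{X_{s'}})=H^1(\OO_X)$. Hence $\Pic^0(X)\to\Pic^0(X_{s'})$ is surjective, and $M$ is a pullback. The neighbourhood therefore lies in the image of $\Phi_n$. As the image is closed, it contains every component through $x$.

Finally suppose that $w=0$ for $(E,\theta)$. The maximal destabilizing subsheaf $N$ of $E^{\vee\vee}$ is then a line bundle of degree $\mu(E)+\frac{r-1}2\ell$. Let $k$ be the rank of the Higgs subsheaf generated by $N$. This subsheaf contains $\bigoplus_{i<k}N\otimes L^{-i}$, which has slope $\mu(E)+\frac{r-k}2\ell$. Slope semistability gives $k=r$. The injection $N\otimes\pi_*\OO_{X_s}\to E^{\vee\vee}$ is a map between bundles of the same rank and degree, so it is an isomorphism. Thus $E=N\otimes\pi_*I_{Z/X_s}$ with $Z$ finite. Comparing Chern classes gives $c_1(N)=\delta$ and $\operatorname{length}Z=n$.
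\end{proof}

\begin{theorem}\label{thm:structure}
The morphism $\Phi_0$ is an isomorphism, and $\Phi_n$ is a homeomorphism for $0\le n<n_0$.
\end{theorem}
\begin{proof}
If $n=0$ or $n<n_0$, Lemmas \ref{lem:HN} and \ref{lem:lattice} force $w=0$. So $\Phi_n$ is proper and bijective. For $n=0$ the tangent spaces of the target are $\Ext^1_{\Tot(L)}(\OO_{X_s},\OO_{X_s})$. Their dimension is at most
\[
h^1(\OO_{X_s})+h^0(X_s,\pi^*L^r)=h^1(\OO_X)+\dim\A,
\]
which is the dimension of the source. So the target is smooth, and $\Phi_0$ is an isomorphism by Zariski's main theorem.
\end{proof}

\subsection{Reducibility}

The next lemma will be used again in Section \ref{sec:nilp}.

\begin{lemma}\label{lem:ideals}
Grade $D=\C[x_1,x_2,y]/(y^r)$ by $\deg x_i=1$ and $\deg y=k\geq 1$. Let $a,u\ge1$, and put $m=\dim D_{\ge a}/D_{\ge a+k}$. For some integer $q$ with $m-u\binom{k+1}2\le q\le m$, the ideals $I$ with
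\[
D_{\ge a+k}\subset I\subset D_{\ge a},\qquad \dim D_{\ge a}/I=q
\]
form a family of dimension at least $uq$.
\end{lemma}
\begin{proof}
The module $V=D_{\ge a}/D_{\ge a+k}$ is killed by $y$ and by $(x_1,x_2)^k$. So $u$ general elements of $V$ generate a submodule of some dimension $m-q\le u\binom{k+1}2$. This gives a rational map from $V^u$ to a Grassmannian, with fibres of dimension at most $u(m-q)$. Its image has dimension at least $uq$.
\end{proof}

\begin{theorem}\label{thm:reducible}
The space $\Hig$ is reducible in cases (a), (b) and (c) of Theorem \ref{thm:main}(2). In cases (a) and (b), $\Phi_n$ is not surjective.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:Phi}, if $\Hig$ is irreducible then $\Phi_n$ is a homeomorphism.

Suppose that there is a slope stable Higgs \emph{bundle} with first Chern class $c_1$ and $n=n_1>0$. For each $n\ge n_1$, elementary modifications give a stable Higgs sheaf $E$ with $n(E)=n$ and $n(E^{\vee\vee})=n_1$. Sheaves in the image of $\Phi_n$ have $n(E^{\vee\vee})=0$. So $\Phi_n$ is not surjective.

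In case (b), Lemma \ref{lem:exist} with $w=w^*$ gives such a bundle with $n_1=n_0$. For $r\ge3$, the same lemma with $C\in|L|$ and $b=1$ gives $n_1=(r-2)\ell$. For $r=2$, take a general spectral surface of $(\PP^2,\OO(1))$. It is $\PP^1\times\PP^1$, and the direct image of $\OO(1,-1)$ has $c_1=-1$ and $\chi=0$, hence $c_2=1$. Pull this Higgs bundle back by a finite map $X\to\PP^2$ given by three sections of $L$. The result has $c_1=-L$ and $n=\ell$. Its spectral surface is a double cover branched along a smooth nonempty curve, so it is integral, and the Higgs bundle is slope stable. Tensoring with a line bundle of class $\delta$ completes case (a).

For (c), apply Lemma \ref{lem:ideals} to $\C[x_1,x_2,y]/(y^4)$ with $k=4$, $a=21$ and $u=16$. Here
\[
\dim D/D_{\ge21}=231+153+91+45=520,\qquad \dim D/D_{\ge25}=325+231+153+91=800 .
\]
So $120\le q\le280$. We obtain non-reduced subschemes of length $n_1=520+q\le800$, which move in a family of dimension at least $16q\ge3n_1$. As $r\geq4$, we can place them at a point of the spectral surface $\{y^r=0\}$. The non-reduced smoothable subschemes of length $n_1$ of the threefold $\Tot(L)$ form a set of dimension less than $3n_1$. So one of our subschemes is not smoothable. It remains so after adding $n-n_1$ distinct points of $\{y^r=0\}$. Hence the nonempty open subset of reduced subschemes is not dense in $\Hilb^n(\mathcal Y/\A)$. The source of $\Phi_n$ is therefore reducible, and $\Hig$ cannot be irreducible.
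\end{proof}

\begin{corollary}\label{cor:A3}
Suppose that $\Pic^\delta_X$ is connected, $n\le r$ and $n<n_0$. Then $\Hig$ is irreducible if and only if $\Hilb^n(\mathbb A^3)$ is. For $(\PP^2,\OO(1))$ and $3\le r\le14$, it is irreducible if and only if $n\le r-3$.
\end{corollary}
\begin{proof}
The sections of $L$ and $y$ embed $\Tot(L)$ in a projective space. Forms of degree $r-1$ restrict surjectively to any subscheme $Z$ of length at most $r$. Multiplying by a section of $L$ that does not vanish at any point of $Z$, we see that the linear map $\A\to H^0(Z,\pi^*L^r)$, $s\mapsto\sum s_iy^{r-i}$, is surjective. So $\Hilb^n(\mathcal Y/\A)$ is an affine bundle over $\Hilb^n(\Tot(L))$. Smoothability is a local condition, so the latter is irreducible if and only if $\Hilb^n(\mathbb A^3)$ is. Now use Theorem \ref{thm:structure}. For $(\PP^2,\OO(1))$ we have $n_0=r-2$. The last claim follows from Theorem \ref{thm:reducible} and the irreducibility of $\Hilb^n(\mathbb A^3)$ for $n\le11$ \cite{DJNT17}.
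\end{proof}

\section{Components in the Nilpotent Cone}\label{sec:nilp}

In this section, we assume $r\ge3$ and prove Theorem \ref{thm:main}(3). We first show that sheaves on $\{y^r=0\}$ have many kinds of singular points which cannot be broken up by a deformation. We then place arbitrary collections of these on $X$, together with a bounded number of further singular points which prevent the spectral surface from separating into sheets.

\subsection{Almost Invertible Sheaves}

In this subsection $(S,L)$ is either our pair $(X,L)$ or the pair $(\PP^2,\OO)$. Let $S^{(r)}=\{y^r=0\}\subset\Tot(L)$. Its nilradical is $\mathfrak n=\bigoplus_{k=1}^{r-1}L^{-k}$. Double duals are always taken over $\OO_S$.

\begin{definition}
A coherent sheaf $F$ on $S^{(r)}$ is \emph{almost invertible} if it is torsion-free over $\OO_S$ and invertible outside a finite set. The points where it is not invertible are its \emph{singular points}. Put $O=\C[[x_1,x_2]]$ and $R=O[y]/(y^r)$. A \emph{germ} is a finitely generated $R$-module which is torsion-free over $O$ and invertible on the punctured spectrum. It is \emph{singular} if it is not free.
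\end{definition}

After choosing local coordinates, the completed stalks $\widehat F_p$ of an almost invertible sheaf are germs. The sheaves $K_i(F)=\ker y^i/\ker y^{i-1}$, $1\le i\le r$, are torsion-free of rank one on $S$. Multiplication by $y$ gives injections $K_i\to K_{i-1}\otimes L$ with finite cokernel. Hence
\[
K_i(F)=N\otimes L^{i-r}\otimes I_{Z_i},\qquad Z_1\subset Z_2\subset\dots\subset Z_r,
\]
for a line bundle $N$ and finite subschemes $Z_i$. The singular points are the points of $Z_r$. Writing $|Z|$ for the length, we define the \emph{charge} and the \emph{defect} of $F$ by
\[
n(F)=\sum_i|Z_i|,\qquad \nu(F)=|Z_r|-|Z_1| .
\]
The same definitions apply to germs, and both numbers are sums over the germs of $F$.

For $S=X$, the saturated Higgs subsheaves of $F$ are the $\ker y^i$, so $F$ is a slope stable Higgs sheaf. It has $c_1=rN-\binom r2L$ and $c_2=c_2^{\rm g.bun}+n(F)$. Thus the charge agrees with our earlier use of $n$.

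The exponential identifies the Picard group of the punctured spectrum of $\widehat\OO_{S^{(r)},p}$ with the local cohomology group $H^2_p(\mathfrak n)$. So a germ $G$ placed at $p$ has a class $\xi(G)\in H^2_p(\mathfrak n)$. This class determines $G^{\vee\vee}$, and every class occurs.

\begin{lemma}\label{lem:glue}
Let germs $G_p$ be given at the points of a finite set $P\subset S$, and suppose that $\sum\xi(G_p)$ maps to zero in $H^2(S,\mathfrak n)$. For each line bundle $N$ there is an almost invertible sheaf $F$, invertible outside $P$, with $\widehat F_p\cong G_p$ and $K_r(F)^{\vee\vee}=N$.
\end{lemma}
\begin{proof}
The sequence $H^1(S\setminus P,\mathfrak n)\to\bigoplus H^2_p(\mathfrak n)\to H^2(S,\mathfrak n)$ is exact. So the classes come from some $\xi\in H^1(S\setminus P,\mathfrak n)$. Let $F'$ be the direct image of the line bundle $\pi^*N\otimes\exp(\xi)$ from $S^{(r)}\setminus P$ to $S^{(r)}$. It is a vector bundle over $\OO_S$, with germs $G_p^{\vee\vee}$. Take $F=\ker\big(F'\to\bigoplus G_p^{\vee\vee}/G_p\big)$.
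\end{proof}

A \emph{deformation} of a germ $G$ is a finitely generated $R[[t]]$-module $\widetilde G$, flat over $\C[[t]]$, with $\widetilde G/t\widetilde G\cong G$. Its non-invertible locus is finite over $\C[[t]]$. Hence so is the module $\bigoplus_iK_i(\widetilde G)^{\vee\vee}/K_i(\widetilde G)$. The lengths of the geometric generic fibre of this module at the points of its support form a multiset, which we call the \emph{splitting type} of $\widetilde G$.

The formation of this module commutes with flat base change. So for a flat family of almost invertible sheaves over $\C[[t]]$, the charges of the singular points of the geometric generic fibre which specialize to $p$ are given by the splitting type of the completed stalk at $p$.

\begin{definition}
A singular germ $G$ is \emph{indivisible} if every deformation of $G$ has splitting type $\{n(G)\}$.
\end{definition}

\subsection{A Model on the Plane}

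In this subsection $S^{(r)}=\PP^2\times\Spec\Lambda$, where $\Lambda=\C[y]/(y^r)$. All constants depend only on $r$.

The almost invertible sheaves with $N=\OO$ form an open substack of the stack of coherent sheaves on $S^{(r)}$. Those of a given charge form a bounded family, since over $\OO_{\PP^2}$ they are iterated extensions of ideal sheaves of bounded colength. Each such $F$ has $\mathcal End(F)=\OO_{S^{(r)}}$, because this holds outside a finite set and $\OO_{S^{(r)}}$ has depth two. So every automorphism group is $\Lambda^\times$. Rigidifying along this group \cite[Theorem 5.1.5]{ACV03} gives an algebraic space $M$. It carries a universal family \'etale locally, and its complete local rings are the hulls of the deformation functors. We write $\dim_FM$ for its local dimension at $F$.

For a germ $G$, the space $\Ext^1_R(G,G)$ is finite-dimensional, so the deformation functor of $G$ has a hull. We denote the dimension of this hull by $m(G)$. Then $m(G)\le\ext^1_R(G,G)$. Since $H^2(\PP^2,\mathfrak n)=0$, Lemma \ref{lem:glue} gives a sheaf $F_G\in M$ which has the germ $G$ at one point and is invertible elsewhere.

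\begin{lemma}\label{lem:model}
\begin{enumerate}
\item On $M$, the function $n$ is locally constant and $\nu$ is upper semicontinuous.
\item For $F\in M$ we have $\dim_FM=\sum_pm(\widehat F_p)$.
\item The splitting type of any deformation of a germ $G$ is a partition of $n(G)$.
\item For $F$ in a dense open subset of $M$, all singular germs of $F$ are indivisible.
\end{enumerate}
\end{lemma}
\begin{proof}
The charge is the second Chern class over $\OO_{\PP^2}$. The defect is the length of $\ker y/y^{r-1}F$. In terms of Hilbert polynomials it equals $P_{F/yF}+P_{F/y^{r-1}F}-P_F$. Cokernels commute with base change, so this is upper semicontinuous. This proves (1).

We claim that the map from deformations of $F$ to the product of the deformations of its singular germs is formally smooth and bijective on tangent spaces. Cover $S^{(r)}$ by affine open sets, so that each singular point lies in only one of them. For $i>0$ the sheaves $\mathcal Ext^i(F,F)$ have finite length. So obstructions and liftings across a small extension on these open sets are the same as for the germs. Thus prescribed liftings of the germs come from liftings on the open sets. These are isomorphic on the overlaps, which are affine and on which $F$ is invertible. The obstruction to gluing lies in $H^2(\mathcal End F)=0$, and the ambiguity lies in $H^1(\mathcal End F)=0$. This proves the claim. The hull of $F$ is therefore the product of the hulls of its germs, which gives (2).

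By the claim and Grothendieck's existence theorem, every deformation of one germ of $F$ comes from a flat family over $\C[[t]]$ in which the other germs are deformed trivially. Taking $F=F_G$ and using (1) gives (3). The multiset of charges of the singular points is a constructible function on $M$, so it is locally constant on a dense open subset. If $F$ lies in that subset, such a family cannot change the multiset. This gives (4).
\end{proof}

\begin{lemma}\label{lem:estimates}
There is a constant $B\geq1$ such that the following hold for every singular germ $G$, with $n=n(G)$ and $\nu=\nu(G)$.
\begin{enumerate}
\item $m(G)\le2n+B\nu\sqrt n$.
\item There is $F'\in M$ with $n(F')=n-1$, $\nu(F')\le\nu+1$ and $\dim_{F'}M\ge m(G)-B\sqrt n$.
\end{enumerate}
\end{lemma}
\begin{proof}
An ideal of $O$ of colength at most $n$ has order at most $\sqrt{2n}$. By the Hilbert--Burch theorem it has a resolution $0\to O^j\to O^{j+1}$ with $j\le\sqrt{2n}$. A germ $H$ of charge at most $n$ is filtered by $r$ such ideals. Hence
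\begin{equation}\label{eq:betti}
\hom_R(H,\C)\le B_1\sqrt n,\qquad \ext^2_R(\C,H)\le B_1\sqrt n
\end{equation}
for a constant $B_1$.

Let $F=F_G$. Consider the Rees module $\bigoplus_{i\ge0}(\ker y^i)t^i\subset F[t]$ with the endomorphism $y/t$. It is a flat family over $\mathbb A^1$. Its fibres over $t\ne0$ are pullbacks of $F$ by automorphisms of $S^{(r)}$, and its fibre over $0$ is
\[
\gr F=I_{Z_r}\oplus yI_{Z_{r-1}}\oplus\dots\oplus y^{r-1}I_{Z_1}\subset\OO_{S^{(r)}} .
\]
The sheaf $\gr F$ has charge $n$ and defect $\nu$, and $\dim_{\gr F}M\ge\dim_FM=m(G)$.

(1) Let $\gr G$ be the singular germ of $\gr F$. It has colength at most $r\nu$ in $G_0=I_{Z_1}\otimes\Lambda$, and
\[
\ext_R^1(G_0,G_0)=r\cdot\ext^1_O(I_{Z_1},I_{Z_1})=2r|Z_1|\le2n .
\]
Join $\gr G$ to $G_0$ by a chain of submodules $H'\subset H$ with $H/H'\cong\C$. All of them are germs of charge at most $n$. The long exact sequences give
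\[
\ext^1_R(H',H')\le\ext^1_R(H,H)+\ext^2_R(\C,H)+\hom_R(H',\C).
\]
By \eqref{eq:betti} we get $m(G)\le\ext^1_R(\gr G,\gr G)\le2n+2rB_1\nu\sqrt n$.

(2) Take a component of $M$ through $\gr F$ of dimension at least $m(G)$. Choose an irreducible variety $V$, \'etale over this component, which carries a universal family having $\gr F$ as a member. After shrinking $V$, all members have defect at most $\nu$. Over $\OO_{\PP^2\times V}$ the family is the cokernel of a map of vector bundles of ranks $j$ and $j+r$, for some $j$. The degeneracy locus of this map is nonempty, since $\gr F$ is not locally free over $\OO_{\PP^2}$. So it has codimension at most $r+1$. It is finite over $V$. Hence the members which are not locally free form a set of dimension at least $m(G)-r+1$.

For such a member $F_v$, choose a simple submodule of $F_v^{\vee\vee}/F_v$. It gives a sheaf $F'\in M$ containing $F_v$ with colength one. In passing to $F'$, exactly one of the $|Z_i|$ drops by one. So $F'$ lies in the open subspace $M'\subset M$ of sheaves of charge $n-1$ and defect at most $\nu+1$. By \eqref{eq:betti}, the subsheaves of colength one in a given $F'\in M'$ form a family of dimension at most $2+B_1\sqrt n$. Therefore $\dim M'\ge m(G)-r-1-B_1\sqrt n$.
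\end{proof}

\begin{proposition}\label{prop:many}
There is $\gamma_0>0$ such that, for all large $x$, at least $\gamma_0\sqrt x$ of the integers in $[1,x]$ are charges of indivisible germs.
\end{proposition}
\begin{proof}
Define the \emph{excess} of a sheaf $F\in M$ and of a germ $G$ by
\[
\varepsilon(F)=\dim_FM-\tfrac{17}8n(F),\qquad \varepsilon(G)=m(G)-\tfrac{17}8n(G).
\]
For $\varrho\ge0$, call a sheaf or a germ \emph{$\varrho$-large} if $\varepsilon>\varrho\,\nu$.

\medskip\noindent\textbf{Step 1: a $\varrho$-large sheaf $F$ gives a $\varrho$-large indivisible germ of charge at most $n(F)$.}
Let $F_1$ be a general point of a component of maximal dimension through $F$. By Lemma \ref{lem:model}(1), $F_1$ is $\varrho$-large and has charge $n(F)$. Its singular germs are indivisible by Lemma \ref{lem:model}(4). Both $\varepsilon(F_1)$ and $\nu(F_1)$ are sums over these germs, so one of the germs is $\varrho$-large.

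\medskip\noindent\textbf{Step 2: the starting point.}
Let $a$ be large. Apply Lemma \ref{lem:ideals} with $k=3$ and $u=\lfloor ra/4\rfloor$. Since $\dim D_j=rj+O(1)$, we get $q\ge\frac32ra-O(1)$. The resulting ideals define sheaves $F\in M$. They are pairwise non-isomorphic, because an isomorphism extends to the double duals and so is multiplication by a unit. Hence one of them satisfies
\[
\dim_FM\ge\tfrac38r^2a^2-O(a),\qquad n(F)=\tfrac12ra^2+O(a).
\]
The inclusions $D_{\ge a+3}\subset I\subset D_{\ge a}$ give $(x_1,x_2)^{a+3}\subset I_{Z_r}\subset I_{Z_1}\subset(x_1,x_2)^{a-3(r-1)}$. Thus $\nu(F)=O(a)$. On the other hand,
\[
\varepsilon(F)\ge\tfrac{r(6r-17)}{16}a^2-O(a),
\]
and the leading coefficient is positive since $r\ge3$. By Step 1, there is a constant $c>0$ such that for all large $a$ there is a $(ca)$-large indivisible germ of charge at most $ra^2$.

\medskip\noindent\textbf{Step 3: descent.}
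Let $G$ be a $\varrho$-large indivisible germ of charge $n$ and defect $\nu$, with $\varrho\ge16B^2$. Lemma \ref{lem:estimates}(1) gives $\varrho\nu<B\nu\sqrt n-n/8$. Hence $\nu\ge1$, $\sqrt n<8B\nu$ and $\varrho<B\sqrt n<8B^2\nu$. The sheaf $F'$ of Lemma \ref{lem:estimates}(2) therefore satisfies
\[
\varepsilon(F')\ge\varepsilon(G)-B\sqrt n>\varrho\nu-8B^2\nu\ge(\varrho-16B^2)(\nu+1)\ge(\varrho-16B^2)\,\nu(F').
\]
By Step 1, there is a $(\varrho-16B^2)$-large indivisible germ of charge at most $n-1$.

Starting from the germ of Step 2, we can repeat Step 3 at least $\lfloor ca/16B^2\rfloor$ times. The charges decrease strictly and are at most $ra^2$. Now take $a=\lfloor\sqrt{x/r}\rfloor$.
\end{proof}

\subsection{Counting Components}

We return to $(X,L)$. Fix a finite set $P\subset X$ with the following two properties:
\begin{enumerate}
\item[(P1)] no nonzero section of $L^j$ with $j\le r(r-1)$ vanishes on $P$;
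\item[(P2)] for each $p\in P$, no nonzero section of $\omega_X\otimes L^k$ with $1\le k<r$ vanishes on $P\setminus\{p\}$.
\end{enumerate}
Sufficiently many general points have these properties. For $\xi\in H^2_p(\mathfrak n)$, let $\xi_1$ denote its component in $H^2_p(L^{-1})$.

\begin{lemma}\label{lem:rigid}
Let $F$ be an almost invertible sheaf on $X^{(r)}$ with $\xi(\widehat F_p)_1\ne0$ for all $p\in P$. Every flat family $\mathcal F$ of Higgs sheaves over $\C[[t]]$ with special fibre $F$ has characteristic polynomial $(y-b)^r$, for some $b\in H^0(L)\otimes\C[[t]]$.
\end{lemma}
\begin{proof}
Let $g$ be the monic square-free part of the characteristic polynomial. Its coefficients are regular, since $X\times\Spec\C[[t]]$ is normal. Suppose that $\deg g\ge2$. Write the discriminant of $g$ as $t^j\Delta$ with $\Delta|_{t=0}\ne0$. By (P1), $\Delta|_{t=0}$ is nonzero at some $p\in P$.

We work over the complete local ring $A=O[[t]]$ at $(p,0)$. The algebra $A[y]/(g)$ is \'etale over $A[1/t]$. By Abhyankar's lemma, after replacing $t$ by a root of $t$, we have $g=\prod(y-b_i)$ with $b_i\in A$. All $b_i$ vanish at $t=0$. Since $b_1-b_2$ divides the discriminant, it is a power of $t$ times a unit.

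Let $U\subset\Spec A$ be the open set over which $\mathcal F$ is invertible on its spectral surface. Then $U_0=U\cap\{t=0\}$ is the punctured spectrum of $O$. So the complement of $U$ has codimension at least two, $H^0(U,\OO)=A$, and $\Pic U=0$. On $U$, the sheaf $\mathcal F/(y-b_1)(y-b_2)\mathcal F$ is an extension of two line bundles, on which $y$ acts by $b_1$ and $b_2$. Its class $\zeta\in H^1(U,\OO)$ is therefore killed by $b_1-b_2$, and hence by a power of $t$. But $H^0(U,\OO)\to H^0(U_0,\OO)=O$ is surjective, so multiplication by $t$ is injective on $H^1(U,\OO)$. Thus $\zeta=0$.

The restriction of this extension to $U_0$ is $0\to yF/y^2F\to F/y^2F\to F/yF\to0$. Up to a unit, its class is $\xi(\widehat F_p)_1\ne0$. This is a contradiction, so $\deg g=1$.
\end{proof}

\begin{theorem}\label{thm:exp}
Assume \eqref{eq:div} and $r\ge3$. There is $\gamma>0$, depending only on $r$, such that for $n\gg0$ the space $\Hig$ has at least $\exp(\gamma n^{1/3})$ irreducible components on which the trace-free part of $\theta$ is nilpotent.
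\end{theorem}
\begin{proof}
For $p\in P$, let $\Sigma_p\subset H^2_p(\mathfrak n)$ be the span of the classes $y^k/(x_1x_2)$, $1\le k<r$. The map $\Sigma_p\to H^2(X,\mathfrak n)$ is Serre dual to evaluation at $p$. By (P2), the map
\[
\sigma:\bigoplus_{p\in P}\Sigma_p\to H^2(X,\mathfrak n)
\]
remains surjective when any one summand is omitted. So every fibre of $\sigma$ projects onto every $\Sigma_p$. A general element of a fibre therefore has $\xi_1\ne0$ at all $p\in P$.

The reflexive germ with class $\xi\in\Sigma_p$ consists of the pairs $(g_1,g_2)\in R[1/x_1]\times R[1/x_2]$ with $g_1=\exp(\xi)g_2$. There is such a pair with $g_2=x_2^{r-1}$, and one with $g_1=x_1^{r-1}$. So $|Z_r|\le(r-1)^2$, and the charge is at most $r^3$. Put $n_P=r^3|P|$.

Let $k=\lfloor\gamma_1n^{1/3}\rfloor$, where $\gamma_1>0$ is small in terms of $\gamma_0$, and let $n$ be large. By Proposition \ref{prop:many} there are indivisible germs $G_1,\dots,G_k$ whose charges are distinct and lie in the interval $(n_P,(2k/\gamma_0)^2]$. By the choice of $\gamma_1$, their sum is at most $n/2$.

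Let $J\subset\{1,\dots,k\}$. Place the germs $G_j$, $j\in J$, at distinct points outside $P$. At the points of $P$ place reflexive germs with classes in $\Sigma_p$ and with $\xi_1\ne0$, chosen so that the total class in $H^2(X,\mathfrak n)$ vanishes. Apply Lemma \ref{lem:glue} with $c_1(N)=\delta$. The resulting sheaf has charge at most $n/2+n_P\le n$. Make elementary modifications at distinct nonsingular points until the charge is $n$. We obtain a stable point $F_J\in\Hig$.

Let $\mathcal C$ be an irreducible component through $F_J$. Every dense open subset of $\mathcal C$ contains the generic point of an arc $\Spec\C[[t]]\to\mathcal C$ centred at $F_J$. As $F_J$ is stable, the arc carries a family of Higgs sheaves. Replace $\theta$ by its trace-free part. By Lemma \ref{lem:rigid} and the Cayley--Hamilton theorem, we get a family of almost invertible sheaves on $X^{(r)}$. In its geometric generic fibre, each $G_j$ gives one singular point of charge $n(G_j)$. By Lemma \ref{lem:model}(3), all other singular points have charge at most $n_P$.

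So for a general member of $\mathcal C$, the charges greater than $n_P$ are exactly the $n(G_j)$ with $j\in J$. Thus $\mathcal C$ determines $J$, and there are at least $2^k$ such components.
\end{proof}

\section{Components over Reducible Spectral Surfaces}\label{sec:split}

In this section, $r\ge2$ and $c_1$ are arbitrary. Choose general $a_1,\dots,a_r\in H^0(L)$, and put $S_i=\{y=a_i\}\cong X$. By Bertini's theorem the spectral surface $X_s=\bigcup S_i$ has simple normal crossings. Each $C_{ij}=S_i\cap S_j$ is a smooth connected curve in $|L|$. Choose line bundles $N_i$ on $S_i$ with
\[
\sum c_1(N_i)=c_1+\tbinom r2c_1(L),\qquad N_1\cdot L\ge\dots\ge N_r\cdot L\ge N_1\cdot L-\ell .
\]
The inequalities can be arranged by repeatedly moving a factor $L$ from the bundle of largest degree to the one of smallest degree.

Let $k_i\ge0$ and $z_{ij}\ge z_0$ $(i<j)$ be integers, where $z_0$ is a large constant. Trivialize the fibres of the $N_i$ at the triple points. As $z_0$ is large, there is a rational section $\phi_{ij}$ of $N_j\otimes N_i^{-1}$ on $C_{ij}$ which has value $1$ at every triple point, has only simple zeros and poles, and has exactly $z_{ij}$ poles. We call its zeros and poles \emph{marked points}. Their number is $2z_{ij}+(N_j-N_i)\cdot L$, and we may assume that it exceeds $r\ell$. Choose also $k_i$ distinct points of $S_i$ which lie on no other $S_j$. Define
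\[
F\subset\bigoplus N_i
\]
to be the sheaf of tuples $(g_i)$ such that $g_j=\phi_{ij}g_i$ on $C_{ij}$ and $g_i$ vanishes at the $k_i$ chosen points.

At a chosen point of $S_i$, the sheaf $F$ is the ideal of that point. At a marked point there are local coordinates $u,v,x$ on $\Tot(L)$, with $X_s=\{uv=0\}$, in which $F$ is generated by $e_1=(1,x)$ and $e_2=(0,u)$. The relations are
\begin{equation}\label{eq:marked}
ue_1-xe_2=0,\qquad ve_2=0 .
\end{equation}
Everywhere else $F$ is invertible. At the triple points this follows from the normalization of the $\phi_{ij}$.

\begin{lemma}\label{lem:splitstable}
The Higgs sheaf $F$ has first Chern class $c_1$, and $c_2(F)=\sum k_i+\sum z_{ij}+c$, where $c$ depends only on the $N_i$ and $L$. If $c_2(F)$ is large and $k_1\ge\frac23c_2(F)$, then $F$ is Gieseker stable.
\end{lemma}
\begin{proof}
Filter $F$ by the conditions $g_1=\dots=g_{i-1}=0$. By the local descriptions, the $i$-th graded piece consists of the sections of $N_i$ which vanish on $C_{hi}$ for $h<i$, at the poles of $\phi_{ij}$ for $j>i$, and at the $k_i$ chosen points. So it has colength $k_i+\sum_{j>i}z_{ij}$ in $N_i\otimes L^{1-i}$. This gives the Chern classes.

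The proper nonzero saturated Higgs subsheaves are the sheaves $F_I$ of sections supported on $\bigcup_{i\in I}S_i$, for $\emptyset\ne I\subsetneq\{1,\dots,r\}$. Let $\mu_I$ be the average degree of the $N_i$ with $i\in I$. The same filtration, with the indices in $I$ placed last, gives
\[
\mu(F_I)-\mu(F)=\frac{r-|I|}{r}\Big(\mu_I-\mu_{I^c}-\frac{r\ell}2\Big).
\]
This is negative, except that it may be zero when $r=2$ and $I=\{1\}$. In that case $\chi(F_I)=-k_1+O(1)$ and $\chi(F)=-c_2(F)+O(1)$, so $\chi(F_I)<\frac12\chi(F)$.
\end{proof}

Call a point of the spectral surface \emph{special} if the sheaf needs more than one generator there.

\begin{lemma}\label{lem:splitrigid}
Suppose that $F$ is stable. For every Higgs sheaf $F_t$ in a small analytic neighbourhood of $F$, the spectral surface is a union of $r$ sections close to the $S_i$. The number of special points on each double curve, and on each sheet away from the double curves, is the same as for $F$.
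\end{lemma}
\begin{proof}
Regard $\A$ as the vector space of polynomials $\sum_{i\geq1}s_iy^{r-i}$. The differential of $(a_i)\mapsto\prod(y-a_i)$ is injective, with image
\[
\A'=\Big\{\sum_ib_i\prod_{j\ne i}(y-a_j):b_i\in H^0(L)\Big\}.
\]
Choose a complement $\A''$. By the inverse function theorem, the characteristic polynomial of $F_t$ is $f_t=\prod(y-a_{i,t})+\sigma_t$, with $a_{i,t}$ close to $a_i$ and $\sigma_t\in\A''$ small.

Let $p\in C_{ij}$ be a marked point. By flatness, the presentation \eqref{eq:marked} deforms to a $2\times2$ matrix whose entries $u_t,v_t,x_t,h_t$ are close to $u,v,-x,0$. Its determinant $u_tv_t-x_th_t$ equals $f_t$ up to a unit. Let $p_t$ be the unique point near $p$ where $u_t=v_t=x_t=0$. The restriction of $f_t$ to the smooth surface $\{x_t=0\}$ vanishes to second order at $p_t$. On this surface $\alpha=y-a_{i,t}$ and $\beta=y-a_{j,t}$ are coordinates, and $f_t=\omega_t\alpha\beta+\sigma_t$ with $\omega_t$ a unit. The vanishing of the two partial derivatives at $p_t$ gives
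\begin{equation}\label{eq:close}
\alpha(p_t)=O(\|\sigma_t\|),\qquad \beta(p_t)=O(\|\sigma_t\|).
\end{equation}
Since $f_t(p_t)=0$, it follows that $\sigma_t(p_t)=O(\|\sigma_t\|^2)$.

Suppose that $\sigma_t\ne0$ along a sequence $F_t\to F$. Passing to a subsequence, $\sigma_t/\|\sigma_t\|$ converges to a nonzero $\sigma\in\A''$, and $\sigma$ vanishes at all marked points. On $C_{ij}$, $\sigma$ is a section of a line bundle of degree $r\ell$ with more than $r\ell$ zeros. So $\sigma$ vanishes on every $C_{ij}$. Hence $\sigma(a_i)=b_i\prod_{j\ne i}(a_i-a_j)$ with $b_i\in H^0(L)$. Lagrange interpolation gives $\sigma\in\A'$, a contradiction.

Thus $\sigma_t=0$ near $F$. By \eqref{eq:close}, $p_t$ lies on the double curve. So $df_t(p_t)=0$, which forces $h_t(p_t)=0$. Therefore $p_t$ is special, and it is the only special point near $p$. Near a chosen point of $S_i$ the spectral surface stays smooth, and the Koszul presentation of the ideal of the point deforms. Hence there is exactly one special point nearby. Elsewhere no special point appears, by semicontinuity.
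\end{proof}

\begin{theorem}\label{thm:poly}
There is $\gamma>0$ such that for $c_2\gg0$ the space $\Hig$ has at least $\gamma\,c_2^{(r-1)(r+2)/2}$ irreducible components.
\end{theorem}
\begin{proof}
Choose the integers $z_{ij}$ and $k_2,\dots,k_r$ freely in the interval $[z_0,c_2/4r^2]$. There are $\binom r2+r-1=\frac{(r-1)(r+2)}2$ of them. Determine $k_1$ by the condition $c_2(F)=c_2$. For large $c_2$ we have $k_1\ge\frac23c_2$, so $F$ is stable by Lemma \ref{lem:splitstable}.

Take an irreducible component through $F$. Having a spectral surface which is a union of $r$ sections is a constructible condition, and the numbers of special points are constructible functions. By Lemma \ref{lem:splitrigid}, a general member of the component has the same numbers of special points as $F$, up to the ordering of the sheets. These numbers determine the $k_i$ and the $z_{ij}$. So each component arises from at most $r!$ of our choices.
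\end{proof}

\end{document}
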